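\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Xs}{\mathcal X}
\newcommand{\Sa}{\mathbb S_a}
\newcommand{\Ba}{\mathscr B_z^{(a)}}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Large data scattering for nonlinear boundary interactions]{Large data scattering and endpoint Strichartz estimates for Schr\"odinger equations with nonlinear boundary interactions}
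\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger equation in a half-space of any dimension, with a Bessel operator of parameter $-1<a<1$ in the normal variable and a nonlinear Neumann condition of power $p>1$. When the coupling constant lies outside an explicit sector, and in particular in the defocusing case, we prove that every datum of finite mass gives rise to a global solution which scatters. No smallness is assumed and $p$ is arbitrary.

For $a\ge0$ the defocusing solution is unique and the flow is globally Lipschitz in $L^2_a$, uniformly in time, for all $p>1$. This includes the mass-supercritical and energy-supercritical powers. For $a<0$ the Lipschitz estimate holds if and only if $\frac{p-1}{p+1}<\cos\frac{\pi a}2$, and uniqueness also holds up to and including the mass-critical power. The underlying linear theory gives the two endpoint Strichartz estimates left open by Garofalo and Staffilani.
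\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large data theory of the following Cauchy problem in $\R^{d+1}_+=\R^d_x\times\R^+_z$:
\begin{equation}\label{cp}
\begin{cases}
\p_tU-i(\Delta_xU+\Ba U)=F, & (x,z)\in\R^{d+1}_+,\ t>0,\\
\displaystyle\lim_{z\to0^+}z^a\p_zU=-\mu|u|^{p-1}u, & u=U(\cdot,0,\cdot),\\
U(\cdot,0)=u_0.
\end{cases}
\end{equation}
Here $d\ge0$, $-1<a<1$, $p>1$, $\mu\in\C$ and $\Ba=\p_{zz}+\frac az\p_z$. The datum $u_0$ belongs to $L^2_a=L^2(\R^{d+1}_+,z^adxdz)$. The defocusing case is $\mu<0$, and the scaling of the problem preserves the mass when $p$ equals
\[
p_*=1+\frac{2(1-a)}{d+a+1}.
\]

Garofalo and Staffilani \cite{GS1} introduced \eqref{cp} in this generality. For $0\le a<1$ they obtained global solutions for small data when $p=p_*$. When $p<p_*$ they obtained local solutions, which are global if $\mu$ is real and $F=0$. For $-1<a<0$ their results concern bounded time intervals and $p\le1+\frac2{d+1}$.

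We show that in the defocusing case one needs neither small data nor an upper bound on $p$.
\begin{itemize}
\item[(i)] For all $a$, $d$ and $p$, every $u_0\in L^2_a$ generates a global solution. All global solutions scatter, and they obey bounds which are linear in the size of the data.
\item[(ii)] If $a\ge0$, then for every $p>1$ the solution is unique and
\[
\sup_{t\ge0}\|U(t)-V(t)\|_{L^2_a}\le C(a,p)\,\|U(0)-V(0)\|_{L^2_a}
\]
for any two solutions with the same forcing term. For $a<0$ we find the exact range of $p$ in which an estimate of this type holds.
\end{itemize}
When $a=0$ the even extension of $U$ solves an equation with a source on $\{z=0\}$, and odd functions do not feel such a source. Hence (i) and (ii) show that
\begin{equation}\label{delta}
i\p_t\psi+\Delta\psi=\delta_{\{x_n=0\}}|\psi|^{p-1}\psi
\end{equation}
is globally well-posed and scatters in $L^2(\R^n)$, for every $n\ge1$ and every $p>1$.

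For $p>p_*$ these results lie below the scaling regularity, so we do not argue by perturbation. The problem reduces to an equation $u-\mu L(|u|^{p-1}u)=f$ for the boundary trace. The quadratic form of $L$ takes its values in a sector of opening $\frac{\pi(1-a)}2$, and it is comparable in modulus to the square of the natural norm for Neumann data. The increments of $|u|^{p-1}u$ are confined to a second sector. If the two sectors can be rotated together into a half-plane, then the equation for $u$ is strongly monotone, although the evolution itself may be conservative.

\subsection{Background and references}

For $d=0$ and $a=0$, problem \eqref{cp} is the Schr\"odinger equation with a point nonlinearity; see \cite{AT,BO,AFH}. The work closest to ours is that of Harrop-Griffiths, Killip and Vi\c san \cite{HKV}. They proved large data global well-posedness and scattering in $L^2$ for \eqref{delta} in the mass-critical case $n=1$, $p=3$. Their key estimate comes from pairing the equation for the trace with the nonlinearity and discarding a term which has a sign. That idea is our starting point. What we add is to keep this term, to make it coercive by a complex rotation, and to apply the resulting inequality to differences of rough solutions. This removes the need for a local theory.

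For $d\ge1$ and $a=0$, an $L^2$ theory with $p\le p_*$ is due to Ogawa, Sato and Tsuhara; see \cite{OST}. Chen and Huang \cite{CH} treat \eqref{delta} with $p=3$. They prove global well-posedness in $H^1(\R^2)$, and local well-posedness for $n\ge2$ with more than $\frac{n-1}2$ tangential derivatives. In the sequel \cite{GS2} to \cite{GS1}, the equation for the trace is studied as a fractional equation with memory. It is solved there for all $-1<a<1$, locally when $p\le p_*$ and globally for small data when $p=p_*$. The symbol of $L$ and its extension by Bessel functions appear in that paper. We know of no earlier result for the conservative problem with $L^2$ data and $p>p_*$, nor of one for large $L^2$ data when $p=p_*$ and $d\ge1$.

Several of our tools are classical. Lasiecka and Triggiani \cite{LT} used monotonicity for Schr\"odinger equations with dissipative boundary feedback, where the flow is a contraction. Monotone methods for Hammerstein equations are developed in \cite{BG}. The sector property of $|u|^{p-1}u$ is due to Liskevich and Perelmuter \cite{LP}, and Okazawa and Yokota \cite{OY} combined it with monotonicity for the complex Ginzburg--Landau equation. For $a=0$, boundary spaces weighted by the distance to the paraboloid were used by Audiard \cite{Au}.

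\section{Description of the results}

Throughout the paper we set
\[
s=\frac{1-a}2\in(0,1),\qquad N(u)=|u|^{p-1}u,\qquad \rho=p+1,\qquad \Pi_T=\R^d\times(0,T).
\]
The norm of $L^2_a$ is $\|\cdot\|_a$, and inner products are linear in the first entry. For a time interval $I$, the symbol $\one_I$ denotes multiplication by its indicator. Functions given on a time interval are extended by zero. When $d=0$ the variable $x$ is absent and $L^r_x=\C$.

\subsection{The Duhamel formula}

Let $S(t)=e^{it\Delta_x}$. Let $S_a(z,\zeta,t)$ be the kernel of $e^{it\Ba}$ with zero Neumann condition, and let $\Sa(t)=S(t)e^{it\Ba}$. By \cite[Theorem 5.1]{GS1}, the linear problem with Neumann datum $\lim_{z\to0^+} z^a\p_zU=\Phi$ is solved by
\begin{equation}\label{duh}
U=\mathbb T^\star_au_0+\mathbb D_aF+\Theta^\star_a\Phi.
\end{equation}
Here $\mathbb T_a^\star u_0(t)=\Sa(t)u_0$, $\mathbb D_aF(t)=\int_0^t\Sa(t-\tau)F(\tau)d\tau$, and
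\begin{equation}\label{theta}
\Theta_a^\star\Phi(\cdot,z,t)=-i\int_0^tS_a(z,0,t-\tau)S(t-\tau)\Phi(\tau)\,d\tau,\qquad
S_a(z,0,t)=\frac{2^{-a}e^{-i\frac{\pi(1-s)}2}}{\Gamma(1-s)}\,t^{s-1}e^{\frac{iz^2}{4t}}.
\end{equation}
The value of $\Theta^\star_a\Phi$ at $z=0$ is $-L\Phi$, where
\begin{equation}\label{L}
L\Phi(t)=\frac{\gamma_ae^{i\pi s/2}}{\Gamma(s)}\int_{-\infty}^t(t-\tau)^{s-1}S(t-\tau)\Phi(\tau)\,d\tau,\qquad\gamma_a=\frac{2^{-a}\Gamma(s)}{\Gamma(1-s)}.
\end{equation}

\subsection{Boundary spaces and admissible pairs}

Let $\widehat\Phi$ be the unitary Fourier transform in $(x,t)$, and put $\Phi^\sharp(\xi,\omega)=\widehat\Phi(\xi,\omega-|\xi|^2)$. For $|b|<\frac12$ we let $\V^b$ be the homogeneous Bourgain space of tempered distributions with $\widehat\Phi\in L^1_{\rm loc}$ and
\[
\|\Phi\|_{\V^b}=\big\||\omega|^b\Phi^\sharp\big\|_{L^2}<\infty.
\]
We write $\V=\V^{s/2}$ and $\V'=\V^{-s/2}$. Away from the boundary we use
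\[
\W=\V,\quad k(z)=1\quad\text{if }a\ge0;\qquad\quad \W=\V+\V^{1/4},\quad k(z)=\min\{1,z^{a/2}\}\quad\text{if }a<0.
\]
The weight $k$ is that of \cite{GS1}. The dual of $\W$ is denoted by $\W'$.

\begin{definition}
Let $0<b<\frac12$. A pair $(q,r)\in[2,\infty]^2$ is $b$-\emph{admissible} if $(q,r)\ne(2,\infty)$ and
\[
\frac2q+\frac dr=\frac{d+2}2-2b.
\]
\end{definition}

For $b=\frac s2$ and $b=\frac14$ the right-hand side equals $\frac{d+a+1}2$ and $\frac{d+1}2$ respectively. These are the two admissibility relations of \cite{GS1}.

\subsection{Strichartz estimates}

We measure solutions in the norm
\[
\|U\|_\Xs=\sup_{t\ge0}\|U(t)\|_a+\|U(\cdot,0,\cdot)\|_\V+\sup_{z\ge0}k(z)\|U(\cdot,z,\cdot)\|_\W.
\]

\begin{theorem}\label{T:lin}
Let $-1<a<1$ and $F=F_1+F_2$. The function \eqref{duh} satisfies
\begin{equation}\label{lin}
\|U\|_\Xs\le C(a)\Big[\|u_0\|_a+\|F_1\|_{L^1_tL^2_a}+\|k^{-1}F_2\|_{L^1_{a,z}\W'}+\|\Phi\|_{\V'}\Big],
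\end{equation}
where $L^1_{a,z}$ refers to the measure $z^adz$, and the operators in \eqref{duh} are extended by density. Whenever the right-hand side is finite, $U\in C([0,\infty)_t;L^2_a)\cap C([0,\infty)_z;\W)$, and $\Sa(-t)U(t)$ converges in $L^2_a$ as $t\to\infty$.
\end{theorem}

\begin{corollary}\label{C:str}
Set $E=\|u_0\|_a+\|F_1\|_{L^1_tL^2_a}$.
\begin{itemize}
\item[(1)] If $0\le a<1$ and $(q,r)$, $(q_1,r_1)$, $(q_2,r_2)$ are $\frac s2$-admissible, then
\[
\|U\|_{L^\infty_tL^2_a}+\|U\|_{L^\infty_zL^q_tL^r_x}\le C\Big[E+\|F_2\|_{L^1_{a,z}L^{q_1'}_tL^{r_1'}_x}+\|\Phi\|_{L^{q_2'}_tL^{r_2'}_x}\Big].
\]
\item[(2)] If $-1<a<0$, $(q,r)$ is $\frac14$-admissible and $(q_\infty,r)$ is $\frac s2$-admissible, then
\[
\|U\|_{L^\infty_tL^2_a}+\|kU\|_{L^\infty_z(L^q_t+L^{q_\infty}_t)L^r_x}\le C\Big[E+\|k^{-1}F_2\|_{L^1_{a,z}(L^{q'}_t\cap L^{q_\infty'}_t)L^{r'}_x}+\|\Phi\|_{L^{q_\infty'}_tL^{r'}_x}\Big].
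\]
\end{itemize}
\end{corollary}

Part (1) includes $(q,r)=(2,\frac{2d}{d+a-1})$ when $d+a>1$, and part (2) includes $(q,r)=(2,\frac{2d}{d-1})$ when $d\ge2$. These are the two endpoints which are excluded from \cite[Theorems 2.4 and 2.5]{GS1} and listed there as open.

\subsection{The nonlinear Cauchy problem}

We have $L^{\rho'}(\R^d)\subset H^{-d}(\R^d)$, and the kernel in \eqref{theta} is locally integrable in time. Hence, for $T<\infty$ and $\Phi\in L^{\rho'}(\Pi_T)$, the function $\Theta_a^\star\Phi$ is continuous in $z\ge0$ with values in $L^1((0,T);H^{-d})$. By Theorem \ref{T:lin} and Lemma \ref{L:emb} below, so are the other two terms in \eqref{duh}. This allows a notion of solution for all $p$.

\begin{definition}\label{D:sol}
Let $T<\infty$, $u_0\in L^2_a$ and $F\in L^1((0,T);L^2_a)$. A \emph{mild solution} of \eqref{cp} on $[0,T]$ is a function $U\in C([0,\infty)_z;L^1((0,T);H^{-d}))$ whose value $u$ at $z=0$ lies in $L^{p+1}(\Pi_T)$, and which satisfies \eqref{duh} with $\Phi=-\mu N(u)$. It is \emph{global} if it is a mild solution on $[0,T]$ for every $T$.
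\end{definition}

The solutions of \cite[Theorems 2.9 and 2.10]{GS1} are of this kind. We will see that, for $\mu\ne0$, every mild solution belongs to $C([0,T];L^2_a)$. Our hypotheses involve a closed sector and an angle:
\[
\Sigma_a=\{\varrho e^{i\theta}:\ \varrho\ge0,\ -\pi s\le\theta\le0\},\qquad\vartheta_p=\arcsin\frac{p-1}{p+1}.
\]
For $\mu\notin\Sigma_a$ we let $\delta(\mu)>0$ be the angular distance from $\mu$ to $\Sigma_a$. The main result of the paper is the following.

\begin{theorem}\label{T:main}
Let $d\ge0$, $-1<a<1$, $p>1$ and $\mu\in\C\setminus\Sigma_a$.
\begin{itemize}
\item[(1)] \underline{Global existence and scattering}. For all $u_0\in L^2_a$ and $F\in L^1_tL^2_a$, problem \eqref{cp} has a global mild solution. Every global mild solution is in $C([0,\infty);L^2_a)$ and satisfies
\begin{equation}\label{bound}
\|U\|_\Xs^2+|\mu|\int_0^\infty\!\!\int_{\R^d}|u|^{p+1}dxdt\le C(a,\arg\mu)\big(\|u_0\|_a+\|F\|_{L^1_tL^2_a}\big)^2.
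\end{equation}
Moreover, there is $u_+\in L^2_a$ such that $\|U(t)-\Sa(t)u_+\|_a\to0$ as $t\to\infty$.
\item[(2)] \underline{The monotone range}. Suppose that $\vartheta_p<\delta(\mu)$. If $U,V$ are mild solutions on $[0,T]$ with data $(u_0,F)$ and $(v_0,G)$, then
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|U(t)-V(t)\|_a\le C\big(\|u_0-v_0\|_a+\|F-G\|_{L^1_tL^2_a}\big),
\end{equation}
with $C=C(a,p,\arg\mu)$. In particular, mild solutions are unique. For global solutions the left-hand side may be replaced by $\|U-V\|_\Xs$.
\item[(3)] \underline{The mass-critical and subcritical range}. Suppose that $p\le p_*$. Then mild solutions are unique, and \eqref{lip} holds with $C$ depending on $a,d,p,\mu,T$ and on a bound for the norms of the data. If $p=p_*$, then $C$ does not depend on $T$.
\end{itemize}
\end{theorem}

For $\mu<0$ we have $\delta(\mu)=\frac{\pi(1+a)}2$. The hypothesis of part (2) then reads
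\begin{equation}\label{range}
a\ge0,\qquad\text{or}\qquad a<0\ \text{ and }\ \frac{p-1}{p+1}<\cos\frac{\pi a}2.
\end{equation}

\begin{corollary}\label{C:def}
Let $\mu<0$ and $F=0$, and assume \eqref{range}. The solution maps $\mathcal U(t):u_0\mapsto U(t)$ extend to a group of mass preserving homeomorphisms of $L^2_a$, with Lipschitz constants at most $C(a,p)$ for all $t\in\R$. The map $u_0\mapsto u_+$ is a bi-Lipschitz bijection of $L^2_a$. If $\nabla_xu_0\in L^2_a$, then $\|\nabla_xU(t)\|_a\le C(a,p)\|\nabla_xu_0\|_a$ for all $t$.
\end{corollary}

Condition \eqref{range} cannot be relaxed.

\begin{theorem}\label{T:sharp}
Let $\mu<0$, and suppose that \eqref{range} fails. Then there is no constant $C$ such that \eqref{lip} holds for all $T$ and all pairs of mild solutions on $[0,T]$.
\end{theorem}

\begin{remark}
Some restriction on $\mu$ is necessary. For $d=a=0$ and $\mu=1$, the solution $e^{it}e^{-z}$ does not scatter. For $\mu\in\Sigma_a$ we add nothing to the existence results of \cite{GS1,GS2}. If $\mu\notin\Sigma_a$, $p>p_*$ and $\vartheta_p\ge\delta(\mu)$, we obtain existence and scattering, but we do not know whether solutions are unique. In the defocusing case this can happen only for $a<0$.
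\end{remark}

\noindent\textbf{Organization of the paper.} Section \ref{S:prep} contains the properties of the spaces $\V^b$ and two lemmas on sectors. The linear estimates are proved in Section \ref{S:lin}. In Section \ref{S:trace} we derive the basic inequality for the trace. Theorem \ref{T:main} and Corollary \ref{C:def} are proved in Section \ref{S:well}, and Theorem \ref{T:sharp} in Section \ref{S:sharp}.

\section{Preparatory material}\label{S:prep}

\subsection{Function spaces}

For $|b|<\frac12$ the space $\V^b$ is a Hilbert space, continuously embedded in $\mathscr S'$, in which $C_0^\infty(\R^{d+1})$ is dense. Its dual is $\V^{-b}$ under the pairing $\langle\Phi,\Psi\rangle=\iint\Phi^\sharp\overline{\Psi^\sharp}$. Note that $\Phi^\sharp$ is the Fourier transform of $S(-t)\Phi(t)$. Therefore, for a scalar kernel $\kappa$, convolution in time with $\kappa(t)S(t)$ multiplies $\Phi^\sharp$ by $\int e^{-it\omega}\kappa(t)dt$. We call this function of $\omega$ the \emph{multiplier} of the operator.

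An equivalent norm on $\W$ is $\|\varpi\Phi^\sharp\|_{L^2}$, where $\varpi(\omega)=|\omega|^{s/2}$ if $a\ge0$, and $\varpi(\omega)=\min\{|\omega|^{s/2},|\omega|^{1/4}\}$ if $a<0$.

\begin{lemma}\label{L:cut}
Let $|b|<\frac12$. The operators $\one_I$ are bounded on $\V^b$, uniformly in the interval $I$. If $\one_{I_n}\to\one_I$ a.e., then $\one_{I_n}\Phi\to\one_I\Phi$ in $\V^b$ for each $\Phi\in\V^b$. The same is true in $\W$ and $\W'$.
\end{lemma}

\begin{proof}
Up to conjugation by $e^{it_0\omega}$, the operator $\one_{(t_0,\infty)}$ acts on $\Phi^\sharp$ as a fixed linear combination of the identity and the Hilbert transform in $\omega$. The latter is bounded on $L^2(|\omega|^{2b}d\omega)$, since $|\omega|^{2b}$ is an $A_2$ weight \cite{HMW}.

If $\Phi\in\mathscr S$, then $(\one_{I_n}-\one_I)\Phi$ tends to zero in $\V^0=L^2$ and is bounded in every $\V^{b'}$ with $|b'|<\frac12$. By H\"older's inequality it tends to zero in $\V^b$. The general case follows by density, and the assertions pass to sums and intersections.
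\end{proof}

Embeddings of the next type are familiar; see \cite{GTV}. At the endpoint we use real interpolation, in the spirit of Keel and Tao \cite{KT}.

\begin{lemma}\label{L:emb}
If $(q,r)$ is $b$-admissible, then $\V^b\subset L^q_tL^r_x$ and $L^{q'}_tL^{r'}_x\subset\V^{-b}$ continuously.
\end{lemma}

\begin{proof}
The two statements are dual to each other. Put $\beta(r)=d(\frac12-\frac1r)$, so that $\frac2q=1-2b+\beta(r)>0$. Recall that $\|S(t)\|_{L^{r'}\to L^r}\le C|t|^{-\beta(r)}$.

Suppose that $q>2$. Since $|\omega|^{-2b}$ is the multiplier of $c|t|^{2b-1}S(t)$, we have
\[
\|\Phi\|^2_{\V^{-b}}\le C\iint|t-\tau|^{-\frac2q}\|\Phi(t)\|_{L^{r'}}\|\Phi(\tau)\|_{L^{r'}}\,d\tau dt\le C\|\Phi\|^2_{L^{q'}_tL^{r'}_x}
\]
by the Hardy--Littlewood--Sobolev inequality.

Suppose that $q=2$. Then $\beta(r)=2b\in(0,1)$ and $2<r<\infty$. Choose $2<r_0<r<r_1<\infty$ with $\beta(r_1)<1$, and a real $\chi\in C_0^\infty(\R)$ equal to $1$ on $[-2,2]$. For $j\in\mathbb Z$, let $\chi_j$ and $P_j$ be the operators whose multipliers are $\chi(2^{-j}\omega)$ and the indicator of $\{2^j\le|\omega|<2^{j+1}\}$.

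The operator $\chi_j^2$ is convolution with $2^j\psi(2^jt)S(t)$ for a Schwartz function $\psi$. By Young's inequality, its norm from $L^2_tL^{r_i'}_x$ to $L^2_tL^{r_i}_x$ is at most
\[
C\int2^j|\psi(2^jt)|\,|t|^{-\beta(r_i)}dt=C'2^{j\beta(r_i)},\qquad i=0,1.
\]
Since $P_j=\chi_jP_j$, the $TT^*$ argument gives $\|P_jg\|_{L^2_tL^{r_i}_x}\le C2^{j\beta(r_i)/2}\|g\|_{L^2}$.

Let $\ell^\nu_\alpha$ be the space of sequences in $L^2(\R^{d+1})$ with $(2^{j\alpha}\|g_j\|_{L^2})_j\in\ell^\nu$. We have shown that $(g_j)\mapsto\sum_jP_jg_j$ maps $\ell^1_{\beta(r_i)/2}$ into $L^2_tL^{r_i}_x$. If $\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$, then
\[
\big(\ell^1_{\beta(r_0)/2},\ell^1_{\beta(r_1)/2}\big)_{\theta,2}=\ell^2_b,\qquad\big(L^2_tL^{r_0}_x,L^2_tL^{r_1}_x\big)_{\theta,2}=L^2_tL^{r,2}_x\subset L^2_tL^r_x;
\]
see \cite[Theorem 5.6.1]{BL} and \cite[1.18.4]{Tr}. We conclude by taking $g_j=P_j\Phi$.
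\end{proof}

The case $r=2$ shows that $\W\subset L^2_{\rm loc}(\R;L^2_x)$, and that every $L^2$ function with bounded time support is in $\V'$.

\begin{lemma}\label{L:comp}
Bounded subsets of $\V$ are relatively compact in $L^2_{\rm loc}(\R^{d+1})$.
\end{lemma}

\begin{proof}
Let $\|\Phi\|_\V\le1$ and $M,K\ge1$. Write $\Phi=\Phi_1+\Phi_2+\Phi_3$ by restricting $\Phi^\sharp$ to the sets
\[
\{|\omega|>M\},\qquad\{|\omega|\le M,\ |\xi|\le K\},\qquad\{|\omega|\le M,\ |\xi|>K\}.
\]
First, $\|\Phi_1\|_{L^2}\le M^{-s/2}$. Next, $|\omega|^{-s/2}$ is locally square integrable, so $\Phi_2$ is bounded in $C^1$ by a constant depending on $M$ and $K$.

Finally, $\Phi_3=(2\pi)^{-1/2}\int_{|\omega|\le M}e^{it\omega}S(t)\varphi_\omega\,d\omega$, where $\widehat\varphi_\omega=\Phi_3^\sharp(\cdot,\omega)$. For a ball $B\subset\R^d$, the local smoothing estimate \cite{KPV} states that $\|S(t)\varphi\|_{L^2(B\times\R)}\le C_B\||\xi|^{-1/2}\widehat\varphi\|_{L^2}$. Hence $\|\Phi_3\|_{L^2(B\times\R)}\le C(B,M)K^{-1/2}$. Choose $M$ large, then $K$ large, and apply the Arzel\`a--Ascoli theorem to $\Phi_2$.
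\end{proof}

Fix $0\le\eta\in C_0^\infty(\R^d\times(0,1))$ with integral one, and let $\eta_\ve=\ve^{-d-1}\eta(\cdot/\ve)$. On each of $\V^b$, $L^\rho$ and $L^{\rho'}$, convolution with $\eta_\ve$ has norm at most one and converges strongly to the identity. It also maps $L^{\rho'}$ into $L^2$.

This regularization shows that on $\V'\cap L^{\rho'}$ the operator $\one_I$ is the pointwise product. It also shows that, for functions in $\V'\cap L^{\rho'}(\Pi_T)$, the extensions by density of $\Theta^\star_a$ and $L$ agree with the integrals \eqref{theta} and \eqref{L}. Finally,
\begin{equation}\label{pair}
\langle w,\Psi\rangle=\iint w\overline\Psi\,dxdt\qquad\text{for }w\in\V\cap L^\rho,\ \Psi\in\V'\cap L^{\rho'}.
\end{equation}
Indeed, for bounded $I$ this is Plancherel's theorem for $\one_Iw$ and $\eta_\ve*\Psi$. We then let $\ve\to0$ and $I\uparrow\R$.

\subsection{Two sectors}

We have $\int_0^\infty e^{-it\omega}t^{s-1}dt=\Gamma(s)|\omega|^{-s}e^{-i\frac{\pi s}2\operatorname{sgn}\omega}$. The multiplier of $L$ is therefore
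\begin{equation}\label{m}
m(\omega)=\gamma_a|\omega|^{-s}\quad(\omega>0),\qquad m(\omega)=\gamma_ae^{i\pi s}|\omega|^{-s}\quad(\omega<0).
\end{equation}
Thus $\gamma_a^{-1}L$ is an isometry of $\V'$ onto $\V$, and
\begin{equation}\label{form}
\langle L\Psi,\Psi\rangle=\gamma_a\big(A_++e^{i\pi s}A_-\big),\qquad A_\pm=\iint_{\pm\omega>0}|\omega|^{-s}|\Psi^\sharp|^2,\qquad A_++A_-=\|\Psi\|^2_{\V'}.
\end{equation}
In particular,
\begin{equation}\label{mod}
|\langle L\Psi,\Psi\rangle|\ge\gamma_a\cos\tfrac{\pi s}2\,\|\Psi\|_{\V'}^2.
\end{equation}
By \eqref{L} and density, $L$ is \emph{causal}, in the sense that $\one_{(-\infty,t_0)}L\one_{(t_0,\infty)}=0$ for every $t_0$.

For $0\le\vartheta<\frac\pi2$ we denote by $K_\vartheta$ the closed convex cone $\{|\arg y|\le\vartheta\}\cup\{0\}$.

\begin{lemma}[\cite{LP,OY}]\label{L:N}
Let $DN$ be the real differential of $N$. As $y$ and $w$ range over $\C\setminus\{0\}$, the quotient $DN(y)w/w$ ranges exactly over $K_{\vartheta_p}\setminus\{0\}$. For all $u,v\in\C$ we have $(u-v)\overline{(N(u)-N(v))}\in K_{\vartheta_p}$.
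\end{lemma}

\begin{proof}
A computation gives
\[
\frac{DN(y)w}w=|y|^{p-1}\Big(\frac{p+1}2+\frac{p-1}2\,\frac{y\bar w}{\bar yw}\Big).
\]
The bracket describes a circle which subtends the angle $2\vartheta_p$ at the origin. This proves the first assertion. For the second, write $N(u)-N(v)=\int_0^1DN(v+\theta(u-v))(u-v)\,d\theta$ and use that $K_{\vartheta_p}$ is convex and invariant under conjugation.
\end{proof}

\begin{lemma}\label{L:rot}
Let $\mu\notin\Sigma_a$ and $0\le\vartheta<\min\{\delta(\mu),\frac\pi2\}$. There are $\sigma\in\C$ with $|\sigma|=1$ and $c>0$, both depending only on $a,\vartheta,\arg\mu$, such that
\[
\Re(\sigma y)\ge c|y|\quad(y\in K_\vartheta),\qquad\Re\big(-\sigma\mu\langle L\Psi,\Psi\rangle\big)\ge c|\mu|\,\|\Psi\|_{\V'}^2\quad(\Psi\in\V').
\]
\end{lemma}

\begin{proof}
Write $-\mu e^{i\pi s/2}=|\mu|e^{i\alpha}$ with $|\alpha|\le\pi$. Then $\delta(\mu)=\pi-\frac{\pi s}2-|\alpha|$, so the hypothesis says that $|\alpha|<(\frac\pi2-\vartheta)+(\frac\pi2-\frac{\pi s}2)$. We can therefore find $\phi\in\R$ with
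\[
|\phi|+\vartheta<\frac\pi2,\qquad|\phi+\alpha|+\frac{\pi s}2<\frac\pi2.
\]
Take $\sigma=e^{i\phi}$. The first inequality of the lemma is clear. The second holds because, by \eqref{form},
\[
-\sigma\mu\langle L\Psi,\Psi\rangle=\gamma_a|\mu|e^{i(\phi+\alpha)}\big(e^{-i\pi s/2}A_++e^{i\pi s/2}A_-\big).\qedhere
\]
\end{proof}

\section{Strichartz estimates in the bulk and on the boundary}\label{S:lin}

All bounds in this section are expressed through the function
\[
B(z,\omega)=|\omega|^{-s/2}\big(1+z|\omega|^{1/2}\big)^{-a/2}.
\]
It satisfies
\begin{equation}\label{B}
B(0,\omega)=|\omega|^{-s/2},\qquad k(z)B(z,\omega)\le\frac C{\varpi(\omega)}.
\end{equation}
The inequality is obvious for $a\ge0$. For $a<0$ it follows from $1+z|\omega|^{1/2}\le\max\{1,z\}(1+|\omega|^{1/2})$ and $\frac s2+\frac a4=\frac14$.

\subsection{Traces of the free evolution}

Let $j(w)=w^sJ_{-s}(w)$ and $c_a=j(0)=2^s/\Gamma(1-s)$. Then $|j(w)|\le C(1+w)^{-a/2}$ for $w\ge0$. The Fourier--Hankel transform
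\[
\widetilde\varphi(\xi,\la)=(2\pi)^{-d/2}\iint e^{-ix\cdot\xi}j(\la z)\varphi(x,z)z^adxdz
\]
is unitary from $L^2_a$ onto $L^2(\la^ad\xi d\la)$, and its inverse has the conjugate kernel. It turns $\Sa(t)$ into multiplication by $e^{-it(|\xi|^2+\la^2)}$; see \cite[Sections 3 and 4]{GS1}.

Define $R_z\varphi(x,t)=\Sa(t)\varphi(x,z)$ for $t\in\R$, and let $R=R_0$. Substituting $\omega=-\la^2$ in the inversion formula, we find that $(R_z\varphi)^\sharp=0$ for $\omega>0$, and that
\begin{equation}\label{R}
(R_z\varphi)^\sharp(\xi,-\la^2)=\sqrt{\pi/2}\;\la^{-2s}j(\la z)\widetilde\varphi(\xi,\la).
\end{equation}
Since $|d\omega|=2\la\,d\la$ and $1-2s=a$, this gives $\|B(z,\cdot)^{-1}(R_z\varphi)^\sharp\|_{L^2}\le C\|\varphi\|_a$. By \eqref{B}, and by an exact computation at $z=0$, we obtain
\begin{equation}\label{Rb}
k(z)\|R_z\varphi\|_\W\le C\|\varphi\|_a,\qquad\|R\varphi\|_\V=\sqrt\pi\,c_a\|\varphi\|_a.
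\end{equation}
The range of $R$ consists of all $f\in\V$ such that $f^\sharp=0$ for $\omega>0$.

The adjoint $R_z^*:\W'\to L^2_a$ has norm at most $C/k(z)$. The adjoint $R^*:\V'\to L^2_a$ is given by $\widetilde{R^*\Psi}(\xi,\la)=\sqrt{2\pi}\,c_a\Psi^\sharp(\xi,-\la^2)$. As $\pi c_a^2=2\gamma_a\sin\pi s$, in the notation of \eqref{form} we have
\begin{equation}\label{Rstar}
\|R^*\Psi\|_a^2=\pi c_a^2A_-=2\Im\langle L\Psi,\Psi\rangle.
\end{equation}

\subsection{The retarded operators}

For $z,\zeta\ge0$ let
\[
L_{z,\zeta}\Psi(t)=i\int_{-\infty}^tS_a(z,\zeta,t-\tau)S(t-\tau)\Psi(\tau)\,d\tau,
\]
so that $L_{0,0}=L$.

\begin{lemma}\label{L:green}
The multiplier $m_{z,\zeta}(\omega)$ of $L_{z,\zeta}$ is continuous in $(z,\zeta)\in[0,\infty)^2$ for $\omega\ne0$, and $|m_{z,\zeta}(\omega)|\le C(a)B(z,\omega)B(\zeta,\omega)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $z\le\zeta$. For $\Im\omega<0$, the integral $i\int_0^\infty e^{-it\omega}S_a(z,\zeta,t)dt$ is the kernel of the Neumann resolvent $(\omega-\Ba)^{-1}$ with respect to $\zeta^ad\zeta$.

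Let $\la=\sqrt\omega$ with $\Re\la>0$. The functions $z^sI_{-s}(\la z)$ and $z^sK_s(\la z)$ both solve $\Ba y=\omega y$. The first satisfies the Neumann condition, the second decays at infinity, and their Wronskian is $-z^{-a}$. The resolvent kernel is thus
\[
\omega^{-s}\,\big[(\la z)^sI_{-s}(\la z)\big]\,\big[(\la\zeta)^sK_s(\la\zeta)\big].
\]
On $\Re w\ge0$ the functions $w^sI_{-s}(w)$ and $w^sK_s(w)$ are continuous. By \cite[10.30 and 10.40]{DLMF} they satisfy
\[
|w^sI_{-s}(w)|\le Ce^{\Re w}(1+|w|)^{s-\frac12},\qquad|w^sK_s(w)|\le Ce^{-\Re w}(1+|w|)^{s-\frac12}.
\]
Since $z\le\zeta$ and $s-\frac12=-\frac a2$, the asserted bound holds for $\Im\omega<0$. It allows us to let $\Im\omega\uparrow0$ in the sense of tempered distributions, by dominated convergence, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lin}]
By Lemma \ref{L:cut} we may assume that $F_2$ and $\Phi$ vanish for $t<0$. For smooth data, Fubini's theorem gives two ways of writing \eqref{duh}. At a fixed time,
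\begin{equation}\label{fixt}
\Sa(-t)U(t)=u_0+\int_0^t\Sa(-\tau)F_1(\tau)d\tau+\int_0^\infty R_\zeta^*\big(\one_{(0,t)}F_2(\cdot,\zeta,\cdot)\big)\zeta^ad\zeta-iR^*\big(\one_{(0,t)}\Phi\big).
\end{equation}
At a fixed height,
\begin{equation}\label{fixz}
U(\cdot,z,\cdot)=\one_{(0,\infty)}R_zu_0+\int_0^\infty\one_{(\tau,\infty)}R_z\Sa(-\tau)F_1(\tau)d\tau-i\int_0^\infty L_{z,\zeta}F_2(\cdot,\zeta,\cdot)\zeta^ad\zeta-L_{z,0}\Phi.
\end{equation}

By Lemma \ref{L:cut} and the bounds for $R_\zeta^*$ and $R^*$, the $L^2_a$ norm of \eqref{fixt} is at most the right-hand side of \eqref{lin}. By the same lemma and dominated convergence, \eqref{fixt} is continuous in $t\in[0,\infty]$.

The first two terms of \eqref{fixz} are estimated by \eqref{Rb} and Lemma \ref{L:cut}. For the last two, Lemma \ref{L:green} and \eqref{B} show that the operators
\[
k(z)k(\zeta)L_{z,\zeta}:\W'\to\W,\qquad k(\zeta)L_{0,\zeta}:\W'\to\V,\qquad k(z)L_{z,0}:\V'\to\W,\qquad L:\V'\to\V
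\]
are bounded uniformly in $z$ and $\zeta$. This proves \eqref{lin}. Continuity in $z$ follows by dominated convergence.

Both formulas extend to general data by density. They still represent the same function, since both converge locally in $L^2$.
\end{proof}

Corollary \ref{C:str} follows by applying Lemma \ref{L:emb}, with $b=\frac s2$ and $b=\frac14$, to the two sides of \eqref{lin}.

\section{The equation for the trace}\label{S:trace}

Let $f$ be the value of $\mathbb T^\star_au_0+\mathbb D_aF$ at $z=0$. It vanishes for $t<0$, and by Theorem \ref{T:lin}
\begin{equation}\label{f}
\|f\|_\V\le C(a)\big(\|u_0\|_a+\|F\|_{L^1_tL^2_a}\big).
\end{equation}
Setting $z=0$ in \eqref{duh}, we see that the trace $u\in L^\rho(\Pi_T)$ of a mild solution satisfies
\begin{equation}\label{tr}
u-\mu LN(u)=f\qquad\text{in }\Pi_T.
\end{equation}
Conversely, if $u\in L^\rho(\Pi_T)$ solves \eqref{tr}, then \eqref{duh} with $\Phi=-\mu N(u)$ defines a mild solution with trace $u$.

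When $p>p_*$, the operator $L$ does not map $L^{\rho'}$ into $L^\rho$, and the pairing of \eqref{tr} with $N(u)$ has to be justified. The next lemma does this. It shows that the equation itself forces the nonlinearity into $\V'$.

\begin{lemma}\label{L:reg}
Let $\mu\ne0$, $T<\infty$, $w\in L^\rho(\Pi_T)$, $\Psi\in L^{\rho'}(\Pi_T)$ and $h\in\V$. Suppose that $w-\mu L\Psi=h$ in $\Pi_T$. Then $\Psi\in\V'$, and
\begin{equation}\label{id}
\iint_{\Pi_T}w\overline\Psi\,dxdt-\mu\langle L\Psi,\Psi\rangle=\langle h,\Psi\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $h$ by $\one_{(0,T)}h$, we may assume that $\mu L\Psi=w-h$ for all $t<T$. Put $\Psi_\ve=\one_{(0,T)}(\eta_\ve*\Psi)$. This is an $L^2$ function with bounded time support, so it belongs to $\V'$.

Both $L$ and convolution with $\eta_\ve$ are causal, and they commute. Hence $\mu L\Psi_\ve=\eta_\ve*w-\eta_\ve*h$ for $t<T$. Multiplying by $\overline{\Psi_\ve}$ and integrating, we obtain
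\begin{equation}\label{ide}
\iint(\eta_\ve*w)\overline{\Psi_\ve}\,dxdt-\mu\langle L\Psi_\ve,\Psi_\ve\rangle=\langle\eta_\ve*h,\Psi_\ve\rangle.
\end{equation}
By \eqref{mod}, it follows that
\[
|\mu|\gamma_a\cos\tfrac{\pi s}2\,\|\Psi_\ve\|^2_{\V'}\le\|w\|_{L^\rho}\|\Psi\|_{L^{\rho'}}+\|h\|_\V\|\Psi_\ve\|_{\V'}.
\]
Thus $\Psi_\ve$ is bounded in $\V'$. Since $\Psi_\ve\to\Psi$ in $L^{\rho'}$, we infer that $\Psi\in\V'$.

Now $\eta_\ve*\Psi\to\Psi$ in $\V'$, and so $\Psi_\ve\to\Psi$ in $\V'$ by Lemma \ref{L:cut}. We can therefore pass to the limit in each term of \eqref{ide}.
\end{proof}

Taking $w=u$ and $\Psi=N(u)$, and using Theorem \ref{T:lin}, we see that every mild solution with $\mu\ne0$ belongs to $C([0,T];L^2_a)$.

\begin{proposition}\label{P:key}
Let $\mu\notin\Sigma_a$ and $T<\infty$. Let $u,v\in L^\rho(\Pi_T)$ solve \eqref{tr} with right-hand sides $f,g\in\V$. Then
\begin{equation}\label{apriori}
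\|\mu N(u)\|_{\V'}^2+|\mu|\iint_{\Pi_T}|u|^{p+1}dxdt\le C(a,\arg\mu)\|f\|^2_\V.
\end{equation}
If in addition $\vartheta_p<\delta(\mu)$, then
\begin{equation}\label{diff}
\|\mu N(u)-\mu N(v)\|_{\V'}\le C(a,p,\arg\mu)\|f-g\|_\V.
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{apriori} we take $(w,\Psi,h)=(u,N(u),f)$ and $\vartheta=0$. For \eqref{diff} we take $(w,\Psi,h)=(u-v,N(u)-N(v),f-g)$ and $\vartheta=\vartheta_p$. In both cases $w\overline\Psi\in K_\vartheta$ pointwise; in the second case this is Lemma \ref{L:N}.

Multiply \eqref{id} by the number $\sigma$ of Lemma \ref{L:rot} and take real parts. This gives
\[
c\iint_{\Pi_T}|w||\Psi|\,dxdt+c|\mu|\,\|\Psi\|^2_{\V'}\le\|h\|_\V\|\Psi\|_{\V'}.
\]
Hence $|\mu|\,\|\Psi\|_{\V'}\le c^{-1}\|h\|_\V$, and then $|\mu|\iint|w||\Psi|\le c^{-2}\|h\|_\V^2$.
\end{proof}

\section{Well-posedness and scattering}\label{S:well}

\begin{proof}[Proof of Theorem \ref{T:main}]
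\underline{(1) Global existence and scattering.} We solve \eqref{tr} on the whole of $\R^{d+1}$ by the Galerkin method, and recover the initial condition afterwards.

\emph{Step 1: approximate solutions.} Let $\sigma$ be given by Lemma \ref{L:rot} with $\vartheta=0$. For $u\in\V\cap L^\rho$, define
\[
\mathcal A(u)=\bar\sigma\big(N(u)-\mu^{-1}L^{-1}(u-f)\big)\in L^{\rho'}+\V'.
\]
If $\Psi=L^{-1}u$, then $\|\Psi\|_{\V'}=\gamma_a^{-1}\|u\|_\V$, and $-\bar\sigma\mu^{-1}\langle L^{-1}u,u\rangle$ is the complex conjugate of $-|\mu|^{-2}\sigma\mu\langle L\Psi,\Psi\rangle$. Lemma \ref{L:rot} therefore gives
\begin{equation}\label{coer}
\Re\langle\mathcal A(u),u\rangle\ge c\|u\|_{L^\rho}^\rho+c_1\|u\|_\V^2-C_1\|f\|_\V\|u\|_\V,
\end{equation}
with positive constants depending on $a$ and $\mu$.

Let $E_1\subset E_2\subset\cdots$ be finite dimensional complex subspaces of $\mathscr S(\R^{d+1})$ whose union is dense. The right-hand side of \eqref{coer} is positive when $\|u\|_\V$ is large. By the usual consequence of Brouwer's theorem \cite[Chapter 1, Lemme 4.3]{Li}, there is $u_n\in E_n$ such that $\langle\mathcal A(u_n),\varphi\rangle=0$ for all $\varphi\in E_n$. By \eqref{coer}, the sequence $u_n$ is bounded in $\V\cap L^\rho$.

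\emph{Step 2: passage to the limit.} By Lemma \ref{L:comp}, a subsequence converges to some $u$ weakly in $\V\cap L^\rho$ and almost everywhere. Then $N(u_n)$ is bounded in $L^{\rho'}$ and converges almost everywhere, so it converges weakly to $N(u)$. Hence $\mathcal A(u)=0$ in $\mathscr S'$. This means that $N(u)=\mu^{-1}L^{-1}(u-f)\in\V'$, and that
\[
u-\mu LN(u)=f\qquad\text{in }\R^{d+1}.
\]

\emph{Step 3: $u$ vanishes in the past.} Pair the last identity with $\Psi_-=\one_{(-\infty,0)}N(u)$, which lies in $\V'\cap L^{\rho'}$. Since $L$ is causal and $f=0$ for $t<0$, we obtain from \eqref{pair}
\[
\iint_{t<0}|u|^{p+1}dxdt-\mu\langle L\Psi_-,\Psi_-\rangle=0.
\]
By Lemma \ref{L:rot}, $u=0$ for $t<0$. Using causality again, we see that the restriction of $u$ to each $\Pi_T$ solves \eqref{tr}. It therefore defines a global mild solution.

\emph{Step 4: bounds and scattering.} Let $U$ be any global mild solution, and let $\Phi=-\mu N(u)$. By \eqref{apriori}, the functions $\one_{(0,T)}\Phi$ are bounded in $\V'$ uniformly in $T$. Letting $T\to\infty$, we find that $\Phi\in\V'$ and that \eqref{apriori} holds with $T=\infty$. The estimate \eqref{bound}, the continuity in time and the existence of $u_+$ now follow from \eqref{f} and Theorem \ref{T:lin}.

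\medskip
\underline{(2) The monotone range.} The difference $U-V$ is given by \eqref{duh} with data $u_0-v_0$, $F-G$ and $-\mu(N(u)-N(v))$. Hence \eqref{lip} follows from \eqref{diff}, \eqref{f} and \eqref{lin}. For global solutions, let $T\to\infty$ in \eqref{diff} before applying \eqref{lin}.

\medskip
\underline{(3) The mass-critical and subcritical range.} Define $q$ by $\frac2q+\frac d\rho=\frac{d+a+1}2$. The condition $p\le p_*$ is equivalent to $\rho\le q$. Thus $(q,\rho)$ is $\frac s2$-admissible, and $\nu=1-\frac\rho q$ is nonnegative, with $\nu=0$ exactly when $p=p_*$. By Lemma \ref{L:emb}, $L$ maps $L^{q'}_tL^{\rho'}_x$ into $L^q_tL^\rho_x$.

Write $\|\cdot\|_I$ for the norm of $L^q(I;L^\rho_x)$. By \eqref{tr}, \eqref{apriori} and Lemma \ref{L:emb}, we have $\|u\|_{(0,T)}\le C\|f\|_\V$, and likewise for $v$. H\"older's inequality gives
\begin{equation}\label{hol}
\|\one_I(N(u)-N(v))\|_{L^{q'}_tL^{\rho'}_x}\le C|I|^\nu\big(\|u\|_I+\|v\|_I\big)^{p-1}\|u-v\|_I.
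\end{equation}
Divide $(0,T)$ into consecutive intervals $I_1,\dots,I_n$ on which $|I|^\nu(\|u\|_I+\|v\|_I)^{p-1}$ is below a small constant depending on $a,d,p,\mu$. The number $n$ is bounded in terms of these parameters, the size of the data and $T$. If $\nu=0$, the bound does not involve $T$.

Put $y_l=\|u-v\|_{I_l}$. By \eqref{tr}, \eqref{hol} and causality,
\[
y_l\le C\|f-g\|_\V+\tfrac12(y_1+\dots+y_l),\qquad l=1,\dots,n.
\]
By induction, $\sum_l y_l\le2^{n+1}C\|f-g\|_\V$. Using \eqref{hol} and Lemma \ref{L:emb} once more, we obtain \eqref{diff} with a constant of the stated form. We conclude as in part (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:def}]
Let $\Phi=-\mu N(u)$ and $\Phi_t=\one_{(0,t)}\Phi$. By \eqref{fixt}, \eqref{Rstar} and \eqref{id},
\[
\|U(t)\|_a^2=\|u_0-iR^*\Phi_t\|_a^2=\|u_0\|^2_a-2\Im\langle Ru_0-L\Phi_t,\Phi_t\rangle=\|u_0\|_a^2-2\Im\mu\iint_{\Pi_t}|u|^{p+1}.
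\]
Since $\mu$ is real, the mass is conserved.

Formula \eqref{fixt} also gives, for $0\le t_0\le t_1$,
\begin{equation}\label{twotimes}
\Sa(-t_1)U(t_1)=\Sa(-t_0)U(t_0)-iR^*\big(\one_{(t_0,t_1)}\Phi\big).
\end{equation}
Hence $U(\cdot+t_0)$ is the mild solution with datum $U(t_0)$. Since $\overline{\Sa(t)\varphi}=\Sa(-t)\bar\varphi$ and $\mu$ is real, \eqref{twotimes} also shows that $\overline{U(T-\cdot)}$ is the mild solution on $[0,T]$ with datum $\overline{U(T)}$. By uniqueness, $\mathcal U(t)$ is a semigroup, and $\varphi\mapsto\overline{\mathcal U(T)\bar\varphi}$ is the inverse of $\mathcal U(T)$. Together with \eqref{lip}, this proves the first assertion.

The map $\Omega:u_0\mapsto u_+$ is the pointwise limit of the uniformly bi-Lipschitz maps $\Sa(-t)\mathcal U(t)$. It is therefore bi-Lipschitz, and its range is closed. To see that the range is dense, fix $\varphi\in L^2_a$, and let $U_n$ be the solution with $U_n(n)=\Sa(n)\varphi$. For $t>n$ its trace solves \eqref{tr}, with initial time $n$ and right-hand side $\one_{(n,\infty)}R\varphi$. By \eqref{twotimes}, \eqref{apriori} and Lemma \ref{L:cut},
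\[
\|\Omega(U_n(0))-\varphi\|_a\le C\|\one_{(n,\infty)}R\varphi\|_\V\longrightarrow0.
\]
Thus $\Omega$ is onto. For the last assertion, apply \eqref{lip} to $U$ and its translates in $x$, and take difference quotients.
\end{proof}

\section{Sharpness of the Lipschitz range}\label{S:sharp}

We prove Theorem \ref{T:sharp} by prescribing slowly modulated traces of frequency $\omega=-1$. On such functions $L$ acts, to leading order, as multiplication by $m_0=m(-1)=\gamma_ae^{i\pi s}$. For $P\in C_0^\infty(\Pi_1)$ and $0<\ve<1$, put
\[
P_\ve(x,t)=e^{-it}P(\ve x,\ve t),\qquad n_\ve=\ve^{-\frac{d+1}2},\qquad T=\ve^{-1}.
\]

\begin{lemma}\label{L:mod}
Given $P,Q\in C_0^\infty(\Pi_1)$, there are data $u_0,F$, depending linearly on $(P,Q)$, such that $U=\mathbb T_a^\star u_0+\mathbb D_aF+\Theta_a^\star Q_\ve$ has trace $P_\ve$ in $\Pi_T$. As $\ve\to0$, they satisfy
\begin{gather*}
\|u_0\|_a+\|F\|_{L^1_tL^2_a}=n_\ve\Big(\frac{\|P+m_0Q\|_{L^2}}{\sqrt\pi\,c_a}+o(1)\Big),\\
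\|U(T)\|_a\ge n_\ve\big(\sqrt\pi\,c_a\|Q\|_{L^2}+o(1)\big)-\|u_0\|_a-\|F\|_{L^1_tL^2_a}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $f=P_\ve+LQ_\ve$. Then
\[
f^\sharp(\xi,\omega)=\ve^{-d-1}\big(\widehat P+m(\omega)\widehat Q\big)\Big(\frac\xi\ve,\frac{\omega+1-|\xi|^2}\ve\Big).
\]
Write $f=f_1+f_2$, where $f_1^\sharp$ is the restriction of $f^\sharp$ to $|\omega+1|<\frac12$. By \eqref{R} and \eqref{Rb}, we have $f_1=R\varphi$ for a unique $\varphi\in L^2_a$. A change of variables and dominated convergence give
\[
\sqrt\pi\,c_a\|\varphi\|_a=\|f_1\|_\V=n_\ve\big(\|P+m_0Q\|_{L^2}+o(1)\big).
\]

If $|\omega+1|\ge\frac12$, then $|\xi|+\big|\omega+1-|\xi|^2\big|\ge\frac14$. Since $\widehat P$ and $\widehat Q$ are Schwartz functions, for every $M$ we have
\[
|f_2^\sharp(\xi,\omega)|\le C_M\ve^M(1+|\omega|^{-s})(1+|\xi|+|\omega|)^{-M}.
\]
Hence $f_2\in C(\R;H^2_x)\cap C^1(\R;L^2_x)$, and its norm in this space is $O(\ve^M)$ for every $M$.

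Fix $h\in C_0^\infty[0,\infty)$ equal to $1$ near $0$, and set
\[
W=h(z)f_2(x,t),\qquad F=\one_{(0,T)}(\p_t-i\Delta_x-i\Ba)W,\qquad u_0=\varphi+W(0).
\]
The function $W$ is a strong solution with zero Neumann condition, so $W=\mathbb T^\star_aW(0)+\mathbb D_aF$ on $[0,T]$. Moreover, $\|W(0)\|_a+\|F\|_{L^1_tL^2_a}=o(1)$. The trace of $U$ in $\Pi_T$ is $f_1+f_2-LQ_\ve=P_\ve$, and the first estimate is proved.

By \eqref{fixt} we have $\|U(T)\|_a\ge\|R^*Q_\ve\|_a-\|u_0\|_a-\|F\|_{L^1_tL^2_a}$. By \eqref{Rstar} and the same splitting in $\omega$, $\|R^*Q_\ve\|_a=n_\ve(\sqrt\pi\,c_a\|Q\|_{L^2}+o(1))$. This proves the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
The failure of \eqref{range} means that $\vartheta_p\ge\pi-\pi s$. Since $\mu m_0=|\mu|\gamma_ae^{i(\pi s-\pi)}$, we have $(\mu m_0)^{-1}\in K_{\vartheta_p}$. By Lemma \ref{L:N}, there are $y,w\in\C\setminus\{0\}$ such that
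\begin{equation}\label{fold}
\mu m_0\,DN(y)w=w.
\end{equation}

Choose $0\le\chi\in C_0^\infty(\Pi_1)$ such that $\chi^p$ is smooth and $\chi=1$ near the support of some real function $0\not\equiv\psi\in C_0^\infty(\Pi_1)$. The usual cutoffs built from $e^{-1/t}$ have this property. For small real $\theta$, the functions
\[
P^\theta=y\chi+\theta w\psi,\qquad Q^\theta=-\mu N(P^\theta)
\]
belong to $C_0^\infty(\Pi_1)$, and $Q^\theta_\ve=-\mu N(P^\theta_\ve)$. The function $U^\theta$ which Lemma \ref{L:mod} associates with $(P^\theta,Q^\theta)$ is therefore a mild solution of \eqref{cp} on $[0,\ve^{-1}]$.

By linearity, $U^\theta-U^0$ is associated with $P=P^\theta-P^0$ and $Q=Q^\theta-Q^0$. Suppose that \eqref{lip} held with a fixed constant $C$. Dividing by $n_\ve$ and letting $\ve\to0$, we would obtain
\[
\pi c_a^2\|Q\|_{L^2}\le(C+1)\|P+m_0Q\|_{L^2}.
\]
However, by \eqref{fold} we have $P=\theta w\psi$ and $Q=-m_0^{-1}\theta w\psi+O(\theta^2)$ in $L^2$. The left-hand side is thus comparable to $|\theta|$, while the right-hand side is $O(\theta^2)$. Letting $\theta\to0$, we reach a contradiction.
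\end{proof}

\begin{thebibliography}{99}

\bibitem{AFH} R. Adami, R. Fukuizumi and J. Holmer, \emph{Scattering for the $L^2$ supercritical point NLS}, Trans. Amer. Math. Soc. \textbf{374} (2021), 35--60.

\bibitem{AT} R. Adami and A. Teta, \emph{A class of nonlinear Schr\"odinger equations with concentrated nonlinearity}, J. Funct. Anal. \textbf{180} (2001), 148--175.

\bibitem{Au} C. Audiard, \emph{Global Strichartz estimates for the Schr\"odinger equation with non zero boundary conditions and applications}, Ann. Inst. Fourier \textbf{69} (2019), 31--80.

\bibitem{BO} A. Batal and T. \"Ozsar\i, \emph{Nonlinear Schr\"odinger equations on the half-line with nonlinear boundary conditions}, Electron. J. Differential Equations \textbf{2016}, no. 222.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{BG} F. E. Browder and C. P. Gupta, \emph{Monotone operators and nonlinear integral equations of Hammerstein type}, Bull. Amer. Math. Soc. \textbf{75} (1969), 1347--1353.

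\bibitem{CH} X. Chen and J. Huang, \emph{Well-posedness for the cubic nonlinear Schr\"odinger equation with nonlinearity supported on a hypersurface}, arXiv:2610.32180.

\bibitem{GS1} N. Garofalo and G. Staffilani, \emph{Strichartz estimates for Schr\"odinger equations with nonlinear boundary interactions}, arXiv:2605.23229.

\bibitem{GS2} N. Garofalo and G. Staffilani, \emph{Fully fractional Schr\"odinger equations with memory: well-posedness via extension}, arXiv:2609.01826.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c san, \emph{Scattering for the nonlinear Schr\"odinger equation with concentrated nonlinearity}, arXiv:2507.14571.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

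\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{LT} I. Lasiecka and R. Triggiani, \emph{Well-posedness and sharp uniform decay rates at the $L_2(\Omega)$-level of the Schr\"odinger equation with nonlinear boundary dissipation}, J. Evol. Equ. \textbf{6} (2006), 485--537.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{LP} V. A. Liskevich and M. A. Perelmuter, \emph{Analyticity of submarkovian semigroups}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1097--1104.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 10.

\bibitem{OST} T. Ogawa, T. Sato and S. Tsuhara, \emph{The initial-boundary value problem for the Schr\"odinger equation with the nonlinear Neumann boundary condition on the half-plane}, NoDEA Nonlinear Differential Equations Appl. \textbf{31} (2024).

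\bibitem{OY} N. Okazawa and T. Yokota, \emph{Monotonicity method applied to the complex Ginzburg--Landau and related equations}, J. Math. Anal. Appl. \textbf{267} (2002), 247--263.

\bibitem{Tr} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\end{thebibliography}

\end{document}
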